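\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Leb}{\mathscr{L}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\NL}{\mathrm{NL}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\sgn}{sgn}
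\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks

\begin{document}

\title[A characterization of the endpoint Leibniz rule]{A characterization of the endpoint Leibniz rule in distributional fractional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the elliptic homogeneous operators $T$ of order $\alpha\in(0,1)$, scalar or vector-valued, for which the Kenig--Ponce--Vega Leibniz rule holds at the endpoint $p=1$. The answer is a sign condition on the symbol, to be checked only in the directions where the symbol is a complex multiple of a real vector. If it holds, then the bounded integrable functions for which $Tf$ is a finite measure form an algebra and obey Leibniz and chain rules with precise representatives. If it fails, then no nonlinear continuous function acts on this space. For instance, the rule fails for the fractional gradient, and it holds for the trace-free fractional Hessian exactly in dimension $n\ge3$. The main tool is an endpoint Gagliardo--Nirenberg inequality for elliptic systems of any order.
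\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The fractional framework}

Let $\alpha\in(0,1)$ and write $\delta_hf=f(\cdot+h)-f$. The \emph{fractional gradient}
\begin{equation*}
\nabla^\alpha f(x)=\mu_{n,\alpha}\int_{\R^n}\frac{h\,\delta_hf(x)}{|h|^{n+\alpha+1}}\,dh,
\quad x\in\R^n,
\end{equation*}
is the basis of a distributional theory of fractional Sobolev and $BV$ functions~\cite{SS15,Sil20,CS19,CSS22}. Like the fractional Laplacian $(-\Delta)^{\alpha/2}$, it belongs to the family of operators
\begin{equation}
\label{eq:T}
Tf(x)=\int_{\R^n}\delta_hf(x)\,dK(h)
=\int_{\Sph^{n-1}}\int_0^\infty\frac{\delta_{r\theta}f(x)}{r^{1+\alpha}}\,dr\,d\Omega(\theta),
\end{equation}
where $\Omega$ is an arbitrary finite $\R^N$-valued measure on the sphere. We assume no positivity, symmetry or smoothness of~$\Omega$. The \emph{symbol} of $T$ is the continuous $\alpha$-homogeneous function
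\begin{equation*}
m(\xi)=\int_{\R^n}(e^{ih\cdot\xi}-1)\,dK(h)\in\C^N,
\end{equation*}
and $T$ is \emph{elliptic} if $m(\xi)\ne0$ for all $\xi\ne0$. Understanding $Tf$ in the sense of distributions, we set
\begin{align*}
S^{T,1}(\R^n)&=\{f\in L^1(\R^n):Tf\in L^1(\R^n;\R^N)\},\\
BV^T(\R^n)&=\{f\in L^1(\R^n):Tf\in\M(\R^n;\R^N)\}.
\end{align*}
For $T=\nabla^\alpha$, these are the spaces $S^{\alpha,1}(\R^n)$ and $BV^\alpha(\R^n)$ of~\cite{CS19}.

\subsection{The Leibniz rule at the endpoint}

For $f,g\in C^\infty_c(\R^n)$ we have
\begin{equation*}
T(fg)=g\,Tf+f\,Tg+T_\NL(f,g),
\qquad
T_\NL(f,g)(x)=\int_{\R^n}\delta_hf(x)\,\delta_hg(x)\,dK(h).
\end{equation*}
For $T=\nabla^\alpha$ and $p\in(1,+\infty)$, Comi and Stefani~\cite[Theorem~1.3]{CS22} derived the estimate
\begin{equation}
\label{eq:kpv}
\|T_\NL(f,g)\|_{L^p}\le C\big(\|f\|_{L^\infty}\|Tg\|_{L^p}+\|g\|_{L^\infty}\|Tf\|_{L^p}\big)
\end{equation}
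from the theorems of Kenig--Ponce--Vega~\cite{KPV93} and Coifman--Rochberg--Weiss~\cite{CRW76}. Neither theorem is available for $p=1$, which is the exponent of the $BV$ theory, and two problems are left open in~\cite{CS22}. The first one, raised in Remark~4.6 there, is whether $S^{\alpha,1}\cap L^\infty$ is an algebra. The second one, discussed in Section~1.3 there, is how to multiply two functions of bounded fractional variation, since the precise representative of one factor must then be integrated against a measure.

There is a large literature on estimates like~\eqref{eq:kpv} for powers of the Laplacian, see~\cite{KP88,KPV93,GO14,LS20} and, for other endpoint cases, \cite{BL14,OW20}. When $p\in(1,+\infty)$ and the symbol is smooth, the choice of the elliptic operator is irrelevant, because all the norms $\|Tf\|_{L^p}$ are equivalent. This is false for $p=1$, see~\cite{O62,BP87}. The question at the endpoint is thus \emph{which} operators obey the Leibniz rule. The aim of this paper is to answer it for all elliptic operators of the form~\eqref{eq:T}.

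\subsection{Dealing with the non-local part}

Let
\begin{equation*}
\E(f)=\frac1{(2\pi)^n}\int_{\R^n}|\xi|^\alpha|\hat f(\xi)|^2\,d\xi
\end{equation*}
be the \emph{energy} of $f$. For $\alpha\in(0,1)$, it is a constant multiple of $[f]^2_{W^{\alpha/2,2}}$. The Cauchy--Schwarz inequality gives $\|T_\NL(f,g)\|^2_{L^1}\le C\,\E(f)\,\E(g)$. Hence~\eqref{eq:kpv} holds for $p=1$ as soon as we have the \emph{energy inequality}
\begin{equation}
\label{eq:energy}
\E(f)\le C\,\|f\|_{L^\infty}\,|Tf|(\R^n).
\end{equation}

There are two classical ways to obtain~\eqref{eq:energy}. If $b\cdot\re m>0$ on $\Sph^{n-1}$ for some $b\in\R^N$, as for the fractional Laplacian, then it suffices to integrate $b\cdot Tf$ against~$f$. If instead $m$ is smooth on $\Sph^{n-1}$ and is nowhere a complex multiple of a real vector, then $\|Tf\|_{L^1}$ controls the norm of $(-\Delta)^{\alpha/2}f$ in the Hardy space by Uchiyama's theorem~\cite{U82} (see also~\cite{J77}), and we are back to the first case. The following condition contains both situations and many others.

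\begin{definition}[Sign condition]
An elliptic operator $T$ satisfies the \emph{sign condition} if, for all $a\in\R^N\setminus\{0\}$ and all $\omega_1,\omega_2\in\Sph^{n-1}$, possibly equal,
\begin{equation}
\label{eq:sign}
m(\omega_1),m(\omega_2)\in\C a
\quad\implies\quad
\re m(\omega_1)\cdot\re m(\omega_2)>0.
\end{equation}
\end{definition}

\subsection{Main results}

Our first result shows that this condition is exactly what is needed.

\begin{theorem}[Characterization of the endpoint Leibniz rule]
\label{res:main}
Let $\alpha\in(0,1)$ and let $T$ be an elliptic operator of the form~\eqref{eq:T}. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ satisfies the sign condition~\eqref{eq:sign}.
\item Inequality~\eqref{eq:energy} holds for all $f\in BV^T(\R^n)\cap L^\infty(\R^n)$.
\item Inequality~\eqref{eq:kpv} holds with $p=1$ for all $f,g\in C^\infty_c(\R^n)$.
\item $S^{T,1}(\R^n)\cap L^\infty(\R^n)$ is an algebra.
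\item $BV^T(\R^n)\cap L^\infty(\R^n)$ is an algebra.
\item There is a nonlinear $\Phi\in C(\R)$, with $\Phi(0)=0$, such that $\Phi(f)\in BV^T(\R^n)$ for all $f\in S^{T,1}(\R^n)\cap C_c(\R^n)$.
\end{enumerate}
\end{theorem}

Under the sign condition, the problem with the local part of the formula is solved as well, and no Besov regularity has to be required of either factor. Below, $f^\star$ is the precise representative of $f$ and
\begin{equation*}
R_\Phi(f)(x)=\int_{\R^n}\big(\Phi(f(x+h))-\Phi(f(x))-\Phi'(f(x))\,\delta_hf(x)\big)\,dK(h).
\end{equation*}

\begin{theorem}[Leibniz and chain rules in $BV^T\cap L^\infty$]
\label{res:calculus}
Let $T$ be as in Theorem~\ref{res:main} and assume~\eqref{eq:sign}. If $f,g\in BV^T(\R^n)\cap L^\infty(\R^n)$, then $|Tf|$-a.e.\ point is a Lebesgue point of~$g$, $T_\NL(f,g)\in L^1(\R^n;\R^N)$ and
\begin{equation}
\label{eq:leibniz}
T(fg)=g^\star\,Tf+f^\star\,Tg+T_\NL(f,g)\,\Leb
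\quad\text{in}\ \M(\R^n;\R^N).
\end{equation}
In addition, if $\Phi\in C^{1,1}_{\rm loc}(\R)$ and $\Phi(0)=0$, then $R_\Phi(f)\in L^1(\R^n;\R^N)$ and
\begin{equation}
\label{eq:chain}
T\Phi(f)=\Phi'(f^\star)\,Tf+R_\Phi(f)\,\Leb
\quad\text{in}\ \M(\R^n;\R^N).
\end{equation}
\end{theorem}

Both theorems rest on the energy inequality, which we prove for systems of any order. Given a symbol $m$ with values in $\C^{N\times M}$ and $a\in\R^N$, let
\begin{equation*}
\mathcal D(a)=\big\{\re v:\ v\in\C^M\ \text{and}\ m(\omega)v=a\ \text{for some}\ \omega\in\Sph^{n-1}\big\}\subset\R^M.
\end{equation*}
The sign condition for systems is
\begin{equation}
\label{eq:hull}
0\notin\conv\mathcal D(a)\quad\text{for all}\ a\in\R^N\setminus\{0\}.
\end{equation}
For $M=1$ this is~\eqref{eq:sign}, because $m(\omega)v=a$ gives $\re m(\omega)=|v|^{-2}(\re v)\,a$.

\begin{theorem}[Endpoint Gagliardo--Nirenberg inequality]
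\label{res:energy}
Let $\alpha>0$ and let $m\in C(\R^n;\C^{N\times M})$ be positively $\alpha$-homogeneous, with $m(-\xi)=\overline{m(\xi)}$ and $m(\xi)$ injective for $\xi\ne0$. Assume that $m(\xi)e^{-|\xi|^2}$ is the Fourier transform of an integrable function.
\begin{enumerate}[(i)]
\item If~\eqref{eq:hull} holds, then there is $C>0$ such that
\begin{equation}
\label{eq:GN}
\E(f)\le C\,\|f\|_{L^\infty}\,|m(D)f|(\R^n)
\end{equation}
for all $f\in L^1(\R^n;\R^M)\cap L^\infty(\R^n;\R^M)$ with $m(D)f\in\M(\R^n;\R^N)$.
\item If $\alpha<1$ and $m(D)$ has the form~\eqref{eq:T} with an $\R^{N\times M}$-valued measure $\Omega$, then~\eqref{eq:hull} is also necessary for the validity of~\eqref{eq:GN} on $C^\infty_c(\R^n;\R^M)$.
\end{enumerate}
\end{theorem}

The integrability assumption holds for every operator~\eqref{eq:T} and for every symbol that is smooth away from the origin, so part~(i) covers differential operators too. Part~(ii) does not extend to all orders: the operator $d^3/dx^3$ violates~\eqref{eq:hull}, but satisfies~\eqref{eq:GN} on $C^\infty_c(\R)$, see~\cite{BM18}. We do not characterize~\eqref{eq:GN} for $\alpha\ge1$, and we do not treat non-elliptic operators.

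\subsection{An application to some model operators}

The sign condition is easy to check.

\begin{corollary}[Model operators]
\label{res:examples}
Let $\alpha\in(0,1)$ and let $T$ be as in Theorem~\ref{res:main}.
\begin{enumerate}[(i)]
\item If $N=1$, then the endpoint Leibniz rule holds if and only if $\re m$ does not vanish on $\Sph^{n-1}$.
\item If $K$ is odd, then the rule fails. In particular, there is $f\in S^{\alpha,1}(\R^n)\cap C_c(\R^n)$ such that $f^2\notin BV^\alpha(\R^n)$.
\item The rule holds for $T=\nabla^\alpha+b\,(-\Delta)^{\alpha/2}$ for every $b\in\R^n\setminus\{0\}$.
\item Let $n\ge2$ and $\Omega=(Y_1,\dots,Y_N)\,\mathscr H^{n-1}$, where $Y_1,\dots,Y_N$ is an orthonormal basis of the real spherical harmonics of degree $k$. The rule holds if and only if either $k=0$, or $k$ is even and $n\ge3$.
\end{enumerate}
\end{corollary}

Part~(ii) gives a negative answer to the question in~\cite[Remark~4.6]{CS22}. The closest published result is~\cite{CS23}, where Comi and Stefani disprove a local chain rule for $\nabla^\alpha$ and find $f\in BV^\alpha(\R)$ with $|f|\notin BV^\alpha(\R)$. In part~(iv), the degrees $k=0,1,2$ correspond to the fractional Laplacian, the fractional gradient and the trace-free fractional Hessian. For even $k\ge2$, the symbol is real and has zero mean on the sphere, so neither of the two classical arguments above applies.

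\subsection{The idea of the proofs}

Let $F=Tf$. The $L^1$ norm of the heat extension of $F$ is monotone in time. It can be almost constant over a range of scales only where $F$ looks like $a\mu$, with $a$ a fixed vector and $\mu\ge0$, and there the frequencies of $F$ must be close to the directions $\omega$ such that $m(\omega)v=a$ is solvable. As $\mu$ concentrates, the value of $f$ seen by $\mu$ moves, on average, in the direction of $\re v$. Under~\eqref{eq:hull} these displacements cannot cancel, so a bounded function can afford only a finite amount of them. We make this precise by pairing $f$ with a \emph{nonlinear} $1$-homogeneous function $\ell(F)$ and proving a G\aa rding inequality whose error is the loss of $L^1$ norm. If~\eqref{eq:hull} fails, then the displacements can be made to cancel. We can perform about $\eps^{-2}$ concentration steps of amplitude $\eps$ with $f$ bounded, and each of them produces an energy of order~$\eps$.

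Several ingredients have precedents. The link between the polar of a concentrating measure and the wave cone appears in~\cite{J77,DR16}. Splitting the scales according to the growth of the $L^1$ norm is the method of~\cite{ASW21,Sto22}. The role of $1$-homogeneous functions in $L^1$ estimates is shown in~\cite{KK16}. The square-root cancellation used in our counterexample is familiar from the study of signed Riesz kernels~\cite{MPV05}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the elementary properties of $T$. In Section~\ref{sec:energy} we prove Theorem~\ref{res:energy}(i), and in Section~\ref{sec:leibniz} we deduce Theorem~\ref{res:calculus} and a Gauss--Green formula. Section~\ref{sec:failure} contains the counterexamples and the proof of Theorem~\ref{res:energy}(ii). In Section~\ref{sec:end} we conclude with Theorem~\ref{res:main} and Corollary~\ref{res:examples}.

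\section{Preliminaries}
\label{sec:prelim}

\subsection{General notation}

We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, and $\sigma(D)$ denotes the multiplier with symbol $\sigma$. We write $\M$ for finite Radon measures and $\Lip_b$ for bounded Lipschitz functions. For $f\in L^1$ and $F\in\M$, the equality $m(D)f=F$ means $m\hat f=\hat F$. A point $x$ is a \emph{Lebesgue point} of $f$ if the mean of $|f-f^\star(x)|$ over $B_r(x)$ tends to $0$ as $r\to0^+$ for some number $f^\star(x)$. The letters $c$ and $C$ denote positive constants that may vary between occurrences.

\subsection{The operators \texorpdfstring{$T$}{T} and \texorpdfstring{$T_\NL$}{T-NL}}

Let $\alpha\in(0,1)$. We call \emph{kernel} any measure of the form $dK=r^{-1-\alpha}\,dr\,d\Omega(\theta)$, with $\Omega$ finite and possibly matrix-valued. In the latter case, $K$ acts on $\delta_hf$ from the left. Every kernel satisfies
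\begin{equation}
\label{eq:moment}
\int_{\R^n}\min\{|h|,1\}\,d|K|(h)<+\infty.
\end{equation}
Thus $Tf$ is defined pointwise for $f\in\Lip_b$, and $\|Tf\|_{L^1}\le C\|f\|_{W^{1,1}}$. The same bound holds for the formal adjoint $T^*$, so $Tf$ is a distribution for all $f\in L^1+L^\infty$. The operator $T$ commutes with mollification and annihilates constants. For $f\in L^1$, the distributional and the Fourier definitions of the equality $Tf=F\in\M$ agree. We let
\begin{equation*}
|Tf|(\R^n)=\sup\Big\{\int_{\R^n}f\cdot T^*\varphi\,dx:\varphi\in C^\infty_c(\R^n;\R^N),\ |\varphi|\le1\Big\}\in[0,+\infty].
\end{equation*}

\begin{lemma}[Energy bound for differences]
\label{res:diff}
If $K$ is a kernel and $f\in L^2$, then
\begin{equation*}
\int_{\R^n}\|\delta_hf\|_{L^2}^2\,d|K|(h)\le C\,\E(f).
\end{equation*}
In particular, $\|T_\NL(f,g)\|_{L^1}\le C\,\E(f)^{1/2}\E(g)^{1/2}$.
\end{lemma}

\begin{proof}
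By Plancherel's Theorem, $\int_0^\infty\|\delta_{r\theta}f\|^2_{L^2}\,r^{-1-\alpha}\,dr=c\int|\theta\cdot\xi|^\alpha|\hat f|^2\,d\xi$. We integrate this with respect to $|\Omega|$. The second claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Product with a cut-off function]
\label{res:cutoff}
Let $\eta\in C^\infty_c(\R^n)$. If $u\in\Lip_b$, then
\begin{equation}
\label{eq:cutoff}
T(\eta u)(x)=\eta(x)\,Tu(x)+\int_{\R^n}\delta_h\eta(x)\,u(x+h)\,dK(h).
\end{equation}
If $u\in L^\infty$ and $Tu\in\M$, then
\begin{equation}
\label{eq:cutoff_bound}
|T(\eta u)|(\R^n)\le\|\eta\|_{L^\infty}|Tu|(\R^n)+\|u\|_{L^\infty}\int_{\R^n}\|\delta_h\eta\|_{L^1}\,d|K|(h).
\end{equation}
\end{lemma}

\begin{proof}
Identity~\eqref{eq:cutoff} follows from $\delta_h(\eta u)=\eta\,\delta_hu+u(\cdot+h)\,\delta_h\eta$. For~\eqref{eq:cutoff_bound}, we apply it to mollifications of $u$ and pass to the limit by lower semicontinuity.
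\end{proof}

\section{The energy inequality}
\label{sec:energy}

In this section, $m$ is as in Theorem~\ref{res:energy} and satisfies~\eqref{eq:hull}. For $\xi\ne0$, we let
\begin{equation*}
m^\dagger(\xi)=(m(\xi)^*m(\xi))^{-1}m(\xi)^*,
\qquad
\Pi(\xi)=\mathrm{Id}-m(\xi)m^\dagger(\xi).
\end{equation*}
Thus $m^\dagger(\xi)$ is a left inverse of $m(\xi)$, and $\Pi(\xi)$ is the orthogonal projection of $\C^N$ onto the orthogonal complement of the range of $m(\xi)$.

\subsection{A nonlinear multiplier}

We begin by turning the sign condition into a coercivity estimate.

\begin{lemma}[The function $\ell$]
\label{res:ell}
There exist a positively $1$-homogeneous Lipschitz map $\ell\colon\R^N\to\R^M$ and constants $c_0,C_0>0$ such that
\begin{equation}
\label{eq:coercive}
\ell(a)\cdot\re\big(m^\dagger(\omega)a\big)+C_0\,|\Pi(\omega)a|^2\ge c_0
\end{equation}
for all $a\in\Sph^{N-1}$ and $\omega\in\Sph^{n-1}$. Moreover, for every probability density $Q$ on $\R^n$ and every $H\in L^1(\R^n;\R^N)$,
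\begin{equation}
\label{eq:jensen}
|\ell(Q*H)-Q*\ell(H)|\le C\,\big(Q*|H|-|Q*H|\big)
\quad\text{a.e.\ in}\ \R^n.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Gamma=\{(a,\omega)\in\Sph^{N-1}\times\Sph^{n-1}:\Pi(\omega)a=0\}$ is compact, and
\begin{equation*}
\mathcal D(a)=\{\re(m^\dagger(\omega)a):(a,\omega)\in\Gamma\}.
\end{equation*}
By~\eqref{eq:hull}, for each $a\in\Sph^{N-1}$ there is $b_a\in\R^M$ such that $b_a\cdot y>0$ for all $y\in\mathcal D(a)$. Since $\Gamma$ is compact, the same vector works for $\mathcal D(a')$ when $a'$ is close to~$a$. A partition of unity then gives a smooth map $\ell\colon\Sph^{N-1}\to\R^M$ such that the first term in~\eqref{eq:coercive} is positive on~$\Gamma$. As the second term is positive off $\Gamma$, inequality~\eqref{eq:coercive} follows by compactness.

We extend $\ell$ by homogeneity. For $C$ large, the functions $z\mapsto C|z|\pm\ell_i(z)$ are convex. This is clear if $N=1$. If $N\ge2$, then the Hessian of $\ell_i$ at $z\ne0$ annihilates $z$ and has size $O(1/|z|)$, so it is dominated by a multiple of the Hessian of $|z|$. This gives convexity along the lines that miss the origin, and along all lines by continuity. Jensen's inequality for these convex functions is~\eqref{eq:jensen}.
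\end{proof}

\subsection{A G\aa rding inequality}

Fix a radial non-increasing $\chi\in C^\infty_c(B_2)$ with $\chi=1$ on $B_1$, and set
\begin{equation*}
\psi(\xi)=\chi(\xi)-\chi(2\xi),
\qquad
w(\xi)=\psi(\xi)\,e^{2|\xi|^2}|\xi|^{-\alpha},
\qquad
\kappa(\xi)=w(\xi)\,m^\dagger(\xi/|\xi|).
\end{equation*}
Note that $w\ge0$ is supported in an annulus. Let $Q$ be the Gaussian with $\hat Q(\xi)=e^{-3|\xi|^2}$. For $H\in L^2(\R^n;\R^N)$, we measure the oscillation of the direction of $H$ by
\begin{equation}
\label{eq:W}
\begin{split}
W(H)&=\big\|Q*|H|\big\|_{L^2}^2-\|Q*H\|_{L^2}^2\\
&=\iint(Q*Q)(x-y)\,\big(|H(x)||H(y)|-H(x)\cdot H(y)\big)\,dx\,dy.
\end{split}
\end{equation}

\begin{lemma}[G\aa rding inequality]
\label{res:garding}
For every $\eps>0$ there is $C_\eps>0$ such that
\begin{equation*}
\int_{\R^n}\kappa(D)H\cdot\ell(H)\,dx
\ge c_0\int_{\R^n}w(D)H\cdot H\,dx-\eps\|H\|_{L^2}^2-C_\eps W(H)
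\end{equation*}
for all $H\in L^2(\R^n;\R^N)$ with $\Pi\hat H=0$ a.e.
\end{lemma}

\begin{proof}
Write $H=\varrho\,a$, with $\varrho=|H|$ and $a\colon\R^n\to\Sph^{N-1}$ measurable. Given $\tau>0$, choose finitely many points $a_i\in\Sph^{N-1}$ and smooth functions $\eta_i$ on $\Sph^{N-1}$, supported in $B_\tau(a_i)$, such that $\sum_i\eta_i^2=1$. Set $\varrho_i=\eta_i(a)\varrho$, so that $\sum_i\|\varrho_i\|_{L^2}^2=\|H\|^2_{L^2}$.

\smallskip
\textit{Step~1: freezing the direction.}
Let $\sigma$ be a continuous compactly supported matrix-valued symbol with $\sigma(-\xi)=\overline{\sigma(\xi)}$, and let $b$ be a positively $1$-homogeneous Lipschitz map on $\R^N$. We claim that
\begin{equation}
\label{eq:freeze}
\bigg|\int\sigma(D)H\cdot b(H)\,dx-\sum_i\int b(a_i)\cdot\re\big(\sigma(\xi)a_i\big)\,|\hat\varrho_i|^2\,\frac{d\xi}{(2\pi)^n}\bigg|
\le C\tau\|H\|_{L^2}^2+C_\tau W(H),
\end{equation}
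where $C$ depends only on $\sigma$ and $b$.

Choose a real matrix-valued $k\in C^\infty_c(\R^n)$ with $\|\hat k-\sigma\|_{L^\infty}\le\tau$, and put $U=b(H)$. We have
\begin{equation*}
0\le1-\sum_i\eta_i(a(x))\,\eta_i(a(y))=\frac12\sum_i\big(\eta_i(a(x))-\eta_i(a(y))\big)^2\le C_\tau|a(x)-a(y)|^2.
\end{equation*}
Moreover $|k|\le C_\tau\,Q*Q$, $|U|\le C\varrho$ and
\begin{equation*}
\varrho(x)\varrho(y)\,|a(x)-a(y)|^2=2\big(|H(x)||H(y)|-H(x)\cdot H(y)\big).
\end{equation*}
Therefore, by~\eqref{eq:W},
\begin{equation*}
\bigg|\int(k*H)\cdot U\,dx-\sum_i\int\big(k*(\eta_i(a)H)\big)\cdot\eta_i(a)U\,dx\bigg|\le C_\tau W(H).
\end{equation*}
Replacing the convolution with $k$ by $\sigma(D)$ in both terms costs at most $C\tau\|H\|^2_{L^2}$. Since
\begin{equation*}
|\eta_i(a)H-\varrho_ia_i|+|\eta_i(a)U-\varrho_i\,b(a_i)|\le C\tau|\varrho_i|,
\end{equation*}
at the same cost we can replace the $i$-th summand with $\int\sigma(D)(\varrho_ia_i)\cdot\varrho_i\,b(a_i)\,dx$. This number is real, so Plancherel's Theorem gives~\eqref{eq:freeze}.

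\smallskip
\textit{Step~2: conclusion.}
We apply~\eqref{eq:freeze} with $(\sigma,b)$ equal to $(\kappa,\ell)$, $(w\Pi,\mathrm{id})$ and $(w\,\mathrm{Id},\mathrm{id})$. With $\omega=\xi/|\xi|$, the corresponding factors in front of $|\hat\varrho_i|^2$ are
\begin{equation*}
w(\xi)\,\ell(a_i)\cdot\re\big(m^\dagger(\omega)a_i\big),
\qquad
w(\xi)\,|\Pi(\omega)a_i|^2,
\qquad
w(\xi).
\end{equation*}
In the second case $\sigma(D)H=0$ by assumption. We add the three relations with coefficients $1$, $C_0$ and $-c_0$, use~\eqref{eq:coercive}, and take $\tau$ small.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem~\ref{res:energy}(i)]
Let $F=m(D)f$. Convolving with a Gaussian and then using monotone convergence, we may assume that $F\in L^1$ and $\E(f)<+\infty$. We also normalize $\|f\|_{L^\infty}=1$. By injectivity and homogeneity, $\E(f)$ is comparable to
\begin{equation*}
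I=\frac1{(2\pi)^n}\int_{\R^n}|\xi|^{-\alpha}|\hat F(\xi)|^2\,d\xi,
\end{equation*}
so we have to show that $I\le C\|F\|_{L^1}$. We divide the proof into three steps.

\smallskip
\textit{Step~1: the loss of $L^1$ norm.}
For $j\in\Z$, define $F_j$ by $\hat F_j=e^{-4^{-j}|\xi|^2}\hat F$ and let $Q_j=2^{jn}Q(2^j\,\cdot)$. Then $F_{j-1}=Q_j*F_j$, so
\begin{equation}
\label{eq:dj}
d_j=\int_{\R^n}\big(Q_j*|F_j|-|F_{j-1}|\big)\,dx=\|F_j\|_{L^1}-\|F_{j-1}\|_{L^1}\ge0,
\qquad
\sum_{j\in\Z}d_j\le\|F\|_{L^1}.
\end{equation}
By the integrability assumption on $m$ and scaling, $F_j$ is the convolution of $f$ with a function of $L^1$ norm $C2^{j\alpha}$. Hence $\|F_j\|_{L^\infty}\le C2^{j\alpha}$ and
\begin{equation}
\label{eq:Wj}
W_j=\big\|Q_j*|F_j|\big\|^2_{L^2}-\|F_{j-1}\|^2_{L^2}\le2\|F_j\|_{L^\infty}\,d_j\le C2^{j\alpha}d_j.
\end{equation}

\smallskip
\textit{Step~2: a telescoping sum.}
Define $f_j$ by $\hat f_j=\chi(2^{-j}\xi)\,e^{4^{-j}|\xi|^2}\hat f$. Then $\|f_j\|_{L^\infty}\le C$, so the numbers
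\begin{equation*}
A_j=\int_{\R^n}f_j\cdot\ell(F_j)\,dx
\end{equation*}
satisfy $|A_j|\le C\|F\|_{L^1}$. By~\eqref{eq:jensen}, and since $Q_j$ is even,
\begin{equation*}
\bigg|A_{j-1}-\int_{\R^n}(Q_j*f_{j-1})\cdot\ell(F_j)\,dx\bigg|\le Cd_j.
\end{equation*}
The function $f_j-Q_j*f_{j-1}$ has Fourier transform
\begin{equation*}
\psi(2^{-j}\xi)\,e^{4^{-j}|\xi|^2}\hat f=2^{-j\alpha}\kappa(2^{-j}\xi)\,\hat F_j,
\end{equation*}
because $\hat f=m^\dagger\hat F$. Summing the differences $A_j-A_{j-1}$ and using~\eqref{eq:dj}, we get
\begin{equation}
\label{eq:telescope}
\sum_{|j|\le J}2^{-j\alpha}\int_{\R^n}\kappa(2^{-j}D)F_j\cdot\ell(F_j)\,dx\le C\|F\|_{L^1}
\quad\text{for all}\ J.
\end{equation}

\smallskip
\textit{Step~3: absorption.}
We apply Lemma~\ref{res:garding} to $H=F_j(2^{-j}\,\cdot)$. The $j$-th term in~\eqref{eq:telescope} is then at least
\begin{equation*}
\frac{c_0}{(2\pi)^n}\int_{\R^n}\psi(2^{-j}\xi)\,|\xi|^{-\alpha}|\hat F|^2\,d\xi
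-\eps\,2^{-j\alpha}\|F_j\|^2_{L^2}-C_\eps2^{-j\alpha}W_j.
\end{equation*}
For $\xi\ne0$, we have $\sum_j\psi(2^{-j}\xi)=1$ and $\sum_j2^{-j\alpha}e^{-2\cdot4^{-j}|\xi|^2}\le C_1|\xi|^{-\alpha}$. Letting $J\to+\infty$ and recalling~\eqref{eq:dj} and~\eqref{eq:Wj}, we find that
\begin{equation*}
(c_0-\eps C_1)\,I\le C(1+C_\eps)\,\|F\|_{L^1}.
\end{equation*}
Since $I<+\infty$, the choice $\eps=c_0/(2C_1)$ concludes the proof.
\end{proof}

\section{Leibniz rules involving \texorpdfstring{$BV^T$}{BV-T} functions}
\label{sec:leibniz}

In this section, $T$ is as in Theorem~\ref{res:main} and satisfies~\eqref{eq:sign}. By Theorem~\ref{res:energy}(i), we know that $BV^T\cap L^\infty\subset W^{\alpha/2,2}$.

\subsection{Dealing with the local part}

For a compact set $Z\subset\R^n$, let $\Capa(Z)$ be the infimum of $\|\varphi\|^2_{W^{\alpha/2,2}}$ over all $\varphi\in C^\infty_c(\R^n)$ with $\varphi\ge1$ on~$Z$. This is comparable to the Bessel $(\frac\alpha2,2)$-capacity. We use the following known fact~\cite[Theorem~6.2.1]{AH96}: if $g\in W^{\alpha/2,2}(\R^n)$, then the set of points that are not Lebesgue points of $g$ has zero capacity. The next lemma is the classical observation that a measure of finite energy does not charge such sets, see~\cite{BB79}.

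\begin{lemma}[Lebesgue points]
\label{res:lebesgue}
If $f\in BV^T\cap L^\infty$ and $g\in W^{\alpha/2,2}$, then $|Tf|$-a.e.\ point is a Lebesgue point of~$g$.
\end{lemma}

\begin{proof}
By Plancherel's Theorem, $|\int\varphi\,dTf|\le C\,\E(f)^{1/2}\E(\varphi)^{1/2}$ for all $\varphi\in C^\infty_c(\R^n)$. Let $Z$ be compact with $\Capa(Z)=0$ and let $U\supset Z$ be open. We compose a minimizing sequence for $\Capa(Z)$ with a fixed smooth truncation and multiply it by a fixed cut-off function. This gives $\varphi_k\in C^\infty_c(U)$ with $0\le\varphi_k\le1$, $\varphi_k=1$ on $Z$ and $\E(\varphi_k)\to0$. Hence $|Tf(Z)|\le|Tf|(U\setminus Z)$, and so $Tf(Z)=0$. By inner regularity, $|Tf|$ vanishes on every Borel set of zero capacity.
\end{proof}

\subsection{Compositions and products}

\begin{proof}[Proof of Theorem~\ref{res:calculus}]
The statement on Lebesgue points is Lemma~\ref{res:lebesgue}. Let $f_\eps=\rho_\eps*f$, where $\rho_\eps$ is a standard even mollifier supported in $B_\eps$. Since $f_\eps\in\Lip_b$, we have the pointwise identity
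\begin{equation}
\label{eq:chain_eps}
T\Phi(f_\eps)=\Phi'(f_\eps)\,(\rho_\eps*Tf)+R_\Phi(f_\eps).
\end{equation}
We let $\eps\to0^+$ along a sequence for which $f_\eps\to f$ a.e. The left-hand side converges to $T\Phi(f)$ in the sense of distributions.

The integrand defining $R_\Phi(f_\eps)$ converges $\Leb\otimes|K|$-a.e.\ and is bounded by $C|\delta_hf_\eps(x)|^2$. By Lemma~\ref{res:diff}, $\delta_hf_\eps(x)\to\delta_hf(x)$ in $L^2(\Leb\otimes|K|)$. Hence $R_\Phi(f_\eps)\to R_\Phi(f)$ in $L^1$ by the generalized Dominated Convergence Theorem.

For the remaining term, let $\varphi\in C^\infty_c(\R^n)$ and write
\begin{equation*}
\int_{\R^n}\varphi\,\Phi'(f_\eps)\,(\rho_\eps*Tf)\,dx=\int_{\R^n}\rho_\eps*\big(\varphi\,\Phi'(f_\eps)\big)\,dTf.
\end{equation*}
If $x$ is a Lebesgue point of $f$, then $\sup_{B_\eps(x)}|f_\eps-f^\star(x)|\to0$. The integrand on the right is thus bounded and, by Lemma~\ref{res:lebesgue}, converges $|Tf|$-a.e.\ to $\varphi\,\Phi'(f^\star)$. Passing to the limit in~\eqref{eq:chain_eps}, we get~\eqref{eq:chain}.

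For $\Phi(t)=t^2$ we have $R_\Phi(f)=T_\NL(f,f)$. Applying~\eqref{eq:chain} to $f+g$ and $f-g$ and subtracting, we obtain~\eqref{eq:leibniz}. Here $(f\pm g)^\star=f^\star\pm g^\star$ at $(|Tf|+|Tg|)$-a.e.\ point, again by Lemma~\ref{res:lebesgue}.
\end{proof}

\subsection{A Gauss--Green formula}

Let $E^1$ be the set of points of density one of $E$ and let $P_\alpha(E)=[\chi_E]_{W^{\alpha,1}}$ be its fractional perimeter.

\begin{corollary}[Gauss--Green formula]
Let $E\subset\R^n$ have finite measure. Then $|T\chi_E|(\R^n)$ is comparable to $P_\alpha(E)$. If these quantities are finite, then $T\chi_E\in L^1(\R^n;\R^N)$ and
\begin{equation*}
Tf(E^1)=-\int_{\R^n}f\,T\chi_E\,dx-\int_{\R^n}T_\NL(f,\chi_E)\,dx
\end{equation*}
for all $f\in BV^T(\R^n)\cap L^\infty(\R^n)$.
\end{corollary}

\begin{proof}
Since $|\delta_h\chi_E|=|\delta_h\chi_E|^2$, we have $P_\alpha(E)=c\,\E(\chi_E)$. Lemma~\ref{res:diff} thus gives $\|T\chi_E\|_{L^1}\le CP_\alpha(E)$, and the opposite bound is~\eqref{eq:energy}. As $m(0)=0$, we have $Tu(\R^n)=0$ for all $u\in BV^T$. The formula follows by evaluating~\eqref{eq:leibniz}, with $g=\chi_E$, on~$\R^n$.
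\end{proof}

\section{Failure of the Leibniz rule}
\label{sec:failure}

In this section, $\alpha\in(0,1)$ and $T$ has the form~\eqref{eq:T}, with $\Omega$ taking values in $\R^{N\times M}$ and $m(\xi)$ injective for $\xi\ne0$. Our goal is the following result, which contains Theorem~\ref{res:energy}(ii).

\begin{proposition}[Functions with large energy]
\label{res:bad}
If~\eqref{eq:hull} fails, then there is $C>0$ with the following property. For every sufficiently small $\eps>0$, there exists $f\in C^\infty_c(B_1;\R^M)$ such that
\begin{equation*}
\|f\|_{L^\infty}\le1,
\qquad
\|Tf\|_{L^1}\le C,
\qquad
\frac1{C\eps}\le\E(f)\le\frac C\eps
\end{equation*}
and, if $M=1$, $\|T_\NL(f,f)\|_{L^1}\ge\frac1{C\eps}$.
\end{proposition}

To follow $\E(f)$ and $T_\NL(f,f)$ at the same time, we consider
\begin{equation*}
\mathcal B(f)(x)=\int_{\R^n}|\delta_hf(x)|^2\,dK'(h)
\end{equation*}
for two choices of the kernel $K'$. The first one is $dK'=|h|^{-n-\alpha}\,dh$, for which $\|\mathcal B(f)\|_{L^1}=c\,\E(f)$. The second one, used only if $M=1$, is $K'=K$, for which $\mathcal B(f)=T_\NL(f,f)$. Statements about $\mathcal B$ refer to both choices.

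\subsection{One-dimensional profiles}

Let $a\in\R^N\setminus\{0\}$, $\omega\in\Sph^{n-1}$ and $v\in\C^M$ be such that $m(\omega)v=a$. On functions of $z=x\cdot\omega$, the operators $T$ and $\mathcal B$ act as one-dimensional operators $T_\omega$ and $\mathcal B_\omega$. Their kernels are bounded by $C|r|^{-1-\alpha}\,dr$, and the symbol of $T_\omega$ is $\tau\mapsto m(\tau\omega)$. Define $k\colon\R\setminus\{0\}\to\R^M$ by
\begin{equation*}
\hat k(\tau)=|\tau|^{-\alpha}(\re v+i\sgn\tau\,\im v).
\end{equation*}
Then $k(z)=k_\pm|z|^{\alpha-1}$ for $\pm z>0$, with $k_+$ and $k_-$ not both zero. Since $m(\tau\omega)\hat k(\tau)=a$, we have $T_\omega(k*u)=a\,u$ for all $u\in C^\infty_c(\R)$.

Fix $\rho\in C^\infty_c((-\frac12,\frac12))$ with $\rho\ge0$ and $\int\rho=1$, and let $\phi=k*\rho$. Then
\begin{equation}
\label{eq:phi}
T_\omega\phi=a\rho,
\qquad
|\phi^{(j)}(z)|\le C_j(1+|z|)^{\alpha-1-j},
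\qquad
\int_\R\phi\,\rho\,dz=e\,\re v,
\end{equation}
where $e=\frac1{2\pi}\int|\tau|^{-\alpha}|\hat\rho|^2\,d\tau>0$. By Plancherel's Theorem,
\begin{equation}
\label{eq:phi_energy}
\int_\R\int_\R\frac{|\delta_r\phi(z)|^2}{|r|^{1+\alpha}}\,dr\,dz=c\,e\,|v|^2\in(0,+\infty).
\end{equation}

\begin{lemma}[Non-degeneracy]
\label{res:gamma}
The number $\gamma=\|\mathcal B_\omega(\phi)\|_{L^1(\R)}$ is finite and positive.
\end{lemma}

\begin{proof}
Finiteness follows from~\eqref{eq:phi_energy}, and so does positivity for the first choice of $K'$. Let $M=1$ and $K'=K$, and suppose that $\gamma=0$. Then $T_\omega(\phi^2)=2a\rho\phi$, so $T_\omega$ annihilates $u=\phi^2-k*(2\rho\phi)$. The symbol of $T_\omega$ is smooth and nonzero away from the origin, hence $\hat u$ is supported at the origin. As $u$ vanishes at infinity, we get $u=0$.

Suppose, for instance, that $k_+\ne0$. Letting $z\to+\infty$ in $\phi^2=k*(2\rho\phi)$, we find
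\begin{equation*}
(k_+^2+o(1))\,z^{2\alpha-2}=2k_+\,z^{\alpha-1}\int_\R\rho\phi+O(z^{\alpha-2}).
\end{equation*}
This is impossible, because $\alpha-2<2\alpha-2<\alpha-1$.
\end{proof}

For $L\ge4$, we let $I_L=[-\frac L2,\frac L2]$ and we periodize:
\begin{equation*}
\rho_L(z)=\sum_{j\in\Z}\rho(z-jL),
\qquad
\phi_L(z)=\phi(z)+\sum_{j\ne0}\big(\phi(z-jL)-\phi(-jL)\big).
\end{equation*}

\begin{lemma}[Periodic profiles]
\label{res:periodic}
The function $\phi_L$ is smooth and $L$-periodic, with $|\phi_L|\le C$ and $T_\omega\phi_L=a(\rho_L-\frac1L)$. As $L\to+\infty$, we have $\sup_{I_L}|\phi_L-\phi|\to0$, $\int_{I_L}|\phi_L|^2=o(L^\alpha)$ and
\begin{equation}
\label{eq:periodic}
\chi_{I_L}(z)\,\delta_r\phi_L(z)\to\delta_r\phi(z)
\quad\text{in}\ L^2(dz\otimes|r|^{-1-\alpha}dr).
\end{equation}
In particular, $\chi_{I_L}\mathcal B_\omega(\phi_L)\to\mathcal B_\omega(\phi)$ in $L^1(\R)$.
\end{lemma}

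\begin{proof}
By~\eqref{eq:phi}, the series converges locally uniformly with all its derivatives, its sum is periodic, and
\begin{equation}
\label{eq:close}
|\phi_L(z)-\phi(z)|\le CL^{\alpha-1},
\qquad
|\phi_L'(z)-\phi'(z)|\le CL^{\alpha-2}
\qquad\text{for}\ |z|\le\tfrac34L.
\end{equation}
The partial sums of $\phi_L'=\sum_j\phi'(\cdot-jL)$ are bounded in $\Lip_b$, so we can apply $T_\omega$ term by term and get $(T_\omega\phi_L)'=a\rho_L'$. Since $T_\omega\phi_L$ has zero mean over a period, it equals $a(\rho_L-\frac1L)$.

By~\eqref{eq:phi} and~\eqref{eq:close}, the integral of $|\phi|^2+|\phi_L|^2$ over an interval of length $L$ is $o(L^\alpha)$, uniformly in the interval. We now integrate $|\delta_r(\phi_L-\phi)(z)|^2|r|^{-1-\alpha}$ over $z\in I_L$. The region $|r|\ge\frac L4$ contributes $L^{-\alpha}o(L^\alpha)$. By~\eqref{eq:close}, the region $|r|\le\frac L4$ contributes at most $CL\cdot L^{2\alpha-4}\cdot L^{2-\alpha}=CL^{\alpha-1}$. Together with~\eqref{eq:phi_energy}, this proves~\eqref{eq:periodic}.
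\end{proof}

\subsection{Concentration on thin layers}

Given $\eta\in C^\infty_c(\R^n)$ with $\eta\ge0$ and $s>0$, we let $\lambda=(s/L)^{1/\alpha}$ and
\begin{equation*}
g_L(x)=s\,\eta(x)\,\phi_L\Big(\frac{x\cdot\omega}\lambda\Big),
\qquad
\nu_L(x)=L\,\eta(x)\,\rho_L\Big(\frac{x\cdot\omega}\lambda\Big).
\end{equation*}
The period $L\lambda=s^{1/\alpha}L^{1-1/\alpha}$ tends to zero as $L\to+\infty$, because $\alpha<1$. The next lemma says that adding $g_L$ to a function moves the mass $\eta$ onto thin layers.

\begin{lemma}[Concentration step]
\label{res:step}
Let $f\in C^\infty_c(\R^n;\R^M)$. Then $|g_L|\le Cs\eta$, with $C$ depending only on $\phi$, and the following hold as $L\to+\infty$.
\begin{enumerate}[(i)]
\item $g_L\to0$ in $L^1$ and $\|Tg_L-a(\nu_L-\eta)\|_{L^1}\to0$.
\item $\int\nu_L\to\int\eta$ and
\begin{equation*}
\int|f+g_L|^2\,\nu_L\,dx\to\int|f|^2\eta\,dx+2es\int\eta^2\,f\cdot\re v\,dx+s^2\int_\R|\phi|^2\rho\,dz\int\eta^3\,dx.
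\end{equation*}
\item $\|\mathcal B(f+g_L)\|_{L^1}\to\|\mathcal B(f)\|_{L^1}+\gamma s\int\eta^2\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following averaging property, which holds because $L\lambda\to0$. If $\Psi_L$ is $L$-periodic and $\chi_{I_L}\Psi_L\to\Psi$ in $L^1(\R)$, then
\begin{equation}
\label{eq:average}
\int_{\R^n}\beta(x)\,L\,\Psi_L\Big(\frac{x\cdot\omega}\lambda\Big)\,dx\to\int_{\R^n}\beta\,dx\int_\R\Psi\,dz
\quad\text{for all}\ \beta\in C_c(\R^n).
\end{equation}
Write $u_L(x)=\phi_L(x\cdot\omega/\lambda)$. The mean of $|\phi_L|^2$ over a period tends to zero, so $\sup_y\|u_L\|_{L^2(B_R(y))}\to0$ for every $R>0$. Now $|\delta_h\eta|\le C\min\{|h|,1\}$ and $\delta_h\eta$ is supported in two balls of fixed radius. By~\eqref{eq:moment}, for every kernel $K''$ we get
\begin{equation}
\label{eq:error}
\iint|u_L(x+h)\,\delta_h\eta(x)|^p\,dx\,d|K''|(h)\to0
\quad\text{for}\ p=1,2.
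\end{equation}

\smallskip
\textit{Proof of (i).}
The first claim is now clear. Since $s\lambda^{-\alpha}=L$, Lemma~\ref{res:periodic} gives $s\eta\,Tu_L=a(\nu_L-\eta)$. The second claim follows from~\eqref{eq:cutoff} and~\eqref{eq:error}.

\smallskip
\textit{Proof of (ii).}
We expand the square and use~\eqref{eq:average}, Lemma~\ref{res:periodic} and~\eqref{eq:phi}.

\smallskip
\textit{Proof of (iii).}
We have $\delta_hg_L=s\eta\,\delta_hu_L+s\,u_L(\cdot+h)\,\delta_h\eta$. In $L^2(\Leb\otimes|K'|)$, the first term is bounded by~\eqref{eq:periodic} and~\eqref{eq:average}, and the second one tends to zero by~\eqref{eq:error}. Moreover,
\begin{equation*}
\iint|\delta_hf|\,|\delta_hg_L|\,dx\,d|K'|(h)\le C\,\|f\|_{W^{1,\infty}}\,\|g_L\|_{L^1}\to0.
\end{equation*}
Consequently,
\begin{equation*}
\|\mathcal B(f+g_L)-\mathcal B(f)-b_L\|_{L^1}\to0,
\qquad\text{where}\quad
b_L(x)=s\,\eta(x)^2\,L\,\mathcal B_\omega(\phi_L)\Big(\frac{x\cdot\omega}\lambda\Big).
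\end{equation*}
By~\eqref{eq:average}, $\|b_L\|_{L^1}\to\gamma s\int\eta^2$. Applying~\eqref{eq:average} to $\Psi_L=\min\{|\mathcal B_\omega(\phi_L)|,\frac1L\}$, for which $\Psi=0$, we also see that $b_L\to0$ in measure. Since $\big||\mathcal B(f)+b_L|-|b_L|\big|\le|\mathcal B(f)|$, dominated convergence gives $\|\mathcal B(f)+b_L\|_{L^1}-\|b_L\|_{L^1}\to\|\mathcal B(f)\|_{L^1}$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{res:bad}]
Since~\eqref{eq:hull} fails, there are $a\ne0$ and a finite family of pairs $(\omega,v)$, with $m(\omega)v=a$, such that $0$ is a convex combination of the vectors $\re v$. In particular,
\begin{equation}
\label{eq:feedback}
\text{for each}\ y\in\R^M,\ \text{some pair in the family satisfies}\ y\cdot\re v\le0.
\end{equation}
Fix non-negative $\mu_0,\eta_0\in C^\infty_c(B_1)$ with $\int\mu_0=1$, $\eta_0\le1$ and $\eta_0\not\equiv0$. We say that $(f,\mu)\in C^\infty_c(B_1;\R^M)\times C^\infty_c(B_1)$ is \emph{admissible} if
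\begin{equation*}
|f|\le1,
\qquad
\mu\ge0,
\qquad
\Big|\int\mu-1\Big|<\frac14,
\qquad
\|Tf-a(\mu-\mu_0)\|_{L^1}<1.
\end{equation*}
Note that $\|Tf\|_{L^1}\le1+3|a|$ for every admissible pair. The constants below do not depend on $\eps$, $f$ or $\mu$.

\smallskip
\textit{Step~1: one round of concentration.}
Let $\eps$ be small and let $(f,\mu)$ be admissible with $\int|f|^2\mu\le\frac1{16}$. We claim that there is an admissible pair $(f',\mu')$ such that
\begin{equation}
\label{eq:round}
\int|f'|^2\mu'\le\int|f|^2\mu+C_2\eps^2,
\qquad
c\,\eps\le\|\mathcal B(f')\|_{L^1}-\|\mathcal B(f)\|_{L^1}\le C\eps.
\end{equation}
By Chebyshev's inequality, the open set $U=\{\mu>0,\ |f|<\frac12\}$ satisfies $\int_U\mu\ge\frac12$. By Vitali's Covering Theorem, there are finitely many disjoint balls $U_i=B_{r_i}(x_i)\Subset U$ and constants $\mu_i>0$ such that
\begin{equation*}
\sum_i\int_{U_i}\mu\ge\frac14,
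\qquad
\mu_i\le\mu\le2\mu_i
\quad\text{and}\quad
|f-f(x_i)|\le\eps\quad\text{in}\ U_i.
\end{equation*}
Let $\eta_i=\mu_i\,\eta_0(\frac{\cdot-x_i}{r_i})$ and $s_i=\eps/\mu_i$. Then $\eta_i\le\mu$, $s_i\eta_i\le\eps$ and
\begin{equation}
\label{eq:sizes}
c\,\eps\int_{U_i}\mu\le s_i\int\eta_i^2\le\eps\int_{U_i}\mu,
\qquad
s_i^2\int\eta_i^3\le\eps^2\int_{U_i}\mu.
\end{equation}
By~\eqref{eq:feedback}, we can choose a pair $(\omega_i,v_i)$ in the family with $f(x_i)\cdot\re v_i\le0$, so that $f\cdot\re v_i\le C\eps$ in~$U_i$.

We treat the balls one after the other. In $U_i$, we replace the current pair $(f,\mu)$ with
\begin{equation*}
(f+g_L,\ \mu-\eta_i+\nu_L),
\end{equation*}
where $g_L$ and $\nu_L$ are built from $\eta_i$, $s_i$, $\omega_i$ and $v_i$. Nothing changes outside $U_i$, while $|f+g_L|\le\frac12+C\eps\le1$ in $U_i$. By Lemma~\ref{res:step}(i) and~(ii), the new pair is admissible if $L$ is large enough. Since $g_L\to0$ in $L^1$ and is bounded, Lemma~\ref{res:step}(ii) and~\eqref{eq:sizes} show that, for $L$ large, $\int|f|^2\mu$ increases by at most $C\eps^2\int_{U_i}\mu$. By Lemmas~\ref{res:gamma} and~\ref{res:step}(iii), the increase of $\|\mathcal B(f)\|_{L^1}$ is comparable to $\eps\int_{U_i}\mu$. Summing over $i$, we get~\eqref{eq:round}.

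\smallskip
\textit{Step~2: conclusion.}
Starting from $(0,\mu_0)$, we can apply Step~1 exactly $\lfloor(16C_2\eps^2)^{-1}\rfloor$ times. We end with an admissible pair for which $\|\mathcal B(f)\|_{L^1}$ is comparable to $1/\eps$.
\end{proof}

\subsection{Failure of the chain rule}

We now glue these examples together, following the usual scheme for functions operating on an algebra~\cite{K58}.

\begin{proposition}[Only linear functions operate]
\label{res:operate}
Let $M=1$ and assume that~\eqref{eq:sign} fails. If $\Phi\in C(\R)$ is nonlinear and $\Phi(0)=0$, then there exists $f\in S^{T,1}(\R^n)\cap C_c(\R^n)$ such that $\Phi(f)\notin BV^T(\R^n)$.
\end{proposition}

\begin{proof}
We divide the proof into two steps.

\smallskip
\textit{Step~1: small functions with large image.}
Since $\Phi$ is not affine, some mollification $\Psi$ of $\Phi$, at a scale smaller than $1$, satisfies $\Psi''(y_0)\ne0$ at some $y_0\in\R$. Let $g$ be the function given by Proposition~\ref{res:bad} for the parameter $\eps$, and let $t\in(0,1)$. By Taylor's formula and Lemma~\ref{res:diff},
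\begin{equation*}
\Big\|T\Psi(y_0+tg)-t\,\Psi'(y_0+tg)\,Tg-\frac{t^2}2\,\Psi''(y_0)\,T_\NL(g,g)\Big\|_{L^1}\le Ct^3\,\E(g).
\end{equation*}
Hence there is $t_0>0$, independent of $\eps$, such that
\begin{equation*}
\|T\Psi(y_0+tg)\|_{L^1}\ge c\,\frac{t^2}\eps-Ct
\quad\text{for all}\ t\in(0,t_0).
\end{equation*}
For $k\ge1$, let $x_k=2^{-k}\mathrm e_1$ and $r_k=2^{-k-3}$, so that the balls $B_{2r_k}(x_k)$ are disjoint and contained in $B_1$. We rescale $g$ to $B_{r_k/2}(x_k)$ and choose first $t$ and then $\eps$ small. This gives $f_k\in C^\infty_c(B_{r_k/2}(x_k))$ such that
\begin{equation*}
\|f_k\|_{L^\infty}+\|Tf_k\|_{L^1}\le2^{-k},
\qquad
\|T\Psi(y_0+f_k)\|_{L^1}>k.
\end{equation*}
The function $\Psi(y_0+f_k)$ is an average of the functions $\Phi(y+f_k)$ with $|y-y_0|\le1$. Thus there is $y_k\in[y_0-1,y_0+1]$ such that
\begin{equation}
\label{eq:large}
|T\Phi(y_k+f_k)|(\R^n)\ge k.
\end{equation}
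From now on, $k$ runs through a subsequence along which $y_k\to y$.

\smallskip
\textit{Step~2: gluing.}
Fix $\zeta\in C^\infty_c(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Let $\zeta_k=\zeta(\frac{\cdot-x_k}{r_k})$ and
\begin{equation*}
f=y\,\zeta+\sum_k\big((y_k-y)\,\zeta_k+f_k\big).
\end{equation*}
The terms of the series have disjoint supports and tend to zero uniformly, so $f\in C_c(\R^n)$. Since $\|T\zeta_k\|_{L^1}=Cr_k^{n-\alpha}$, we also have $f\in S^{T,1}(\R^n)$.

Let $\tilde\zeta_k=\zeta(\frac{\cdot-x_k}{r_k/2})$. As $f=y_k+f_k$ in $B_{r_k}(x_k)$, we have
\begin{equation*}
\tilde\zeta_k\,\big(\Phi(f)-\Phi(y_k)\big)=\Phi(y_k+f_k)-\Phi(y_k)
\quad\text{in}\ \R^n.
\end{equation*}
If $\Phi(f)\in BV^T(\R^n)$, then~\eqref{eq:cutoff_bound} gives $|T\Phi(y_k+f_k)|(\R^n)\le|T\Phi(f)|(\R^n)+Cr_k^{n-\alpha}$. This contradicts~\eqref{eq:large} for $k$ large.
\end{proof}

\section{The characterization and the model operators}
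\label{sec:end}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{res:main}]
Assume~(i). Then~(ii) is Theorem~\ref{res:energy}(i). By~(ii) and Lemma~\ref{res:diff},
\begin{equation*}
\|T_\NL(f,g)\|_{L^1}\le C\big(\|f\|_{L^\infty}\|Tg\|_{L^1}\big)^{1/2}\big(\|g\|_{L^\infty}\|Tf\|_{L^1}\big)^{1/2},
\end{equation*}
which gives~(iii). Properties~(iv), (v) and~(vi) follow from Theorem~\ref{res:calculus}.

Assume that~(i) fails. Then~(ii) and~(iii) fail by Proposition~\ref{res:bad}, and~(vi) fails by Proposition~\ref{res:operate}. The latter result with $\Phi(t)=t^2$ shows that~(iv) and~(v) fail as well.
\end{proof}

\subsection{The model operators}

\begin{proof}[Proof of Corollary~\ref{res:examples}]
We check~\eqref{eq:sign} in each case.

\smallskip
\textit{Proof of (i).}
Here $m(\omega)\in\C a$ for every $\omega$, so~\eqref{eq:sign} says that $\re m$ has a strict constant sign on $\Sph^{n-1}$. As $\re m$ is even and continuous, this holds exactly when it does not vanish.

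\smallskip
\textit{Proof of (ii).}
The symbol is purely imaginary, so~\eqref{eq:sign} fails with $\omega_1=\omega_2$ and $a=\im m(\omega_1)$. The last claim is Proposition~\ref{res:operate} for $T=\nabla^\alpha$ and $\Phi(t)=t^2$.

\smallskip
\textit{Proof of (iii).}
We have $m(\omega)=b+i\omega$, so $\re m(\omega_1)\cdot\re m(\omega_2)=|b|^2>0$.

\smallskip
\textit{Proof of (iv).}
Let $Y=(Y_1,\dots,Y_N)$. By Bochner's formula~\cite[Chapter~IV, Section~4]{SW71}, continued analytically in the order, $m(\omega)$ equals $i^kY(\omega)$ times a nonzero real multiple of $\Gamma(\frac{k-\alpha}2)/\Gamma(\frac{k+n+\alpha}2)$. By the addition formula, $|Y|$ is constant and
\begin{equation*}
Y(\omega_1)\cdot Y(\omega_2)=|Y|^2P_k(\omega_1\cdot\omega_2),
\end{equation*}
where $P_k$ is the zonal polynomial with $P_k(1)=1$. In particular, $T$ is elliptic. If $k$ is odd, then we are in case~(ii). If $k$ is even, then $m$ is real and~\eqref{eq:sign} fails exactly when $Y(\omega_1)=-Y(\omega_2)$ for some $\omega_1,\omega_2$, that is, when $P_k$ takes the value $-1$ in $[-1,1]$. This does not happen for $k=0$. For even $k\ge2$ and $n\ge3$ it does not happen either, since $P_k(\pm1)=1$ and $|P_k|<1$ in $(-1,1)$. For $k\ge2$ and $n=2$ it does, because $P_k(\cos t)=\cos kt$.
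\end{proof}

\end{document}
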